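\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Partial separability and block St\"ackel systems]{Partially separable natural Hamiltonians\\ are block St\"ackel systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the analytic natural Hamiltonians with positive definite kinetic energy whose Hamilton--Jacobi equation separates into mutually orthogonal blocks of coordinates. Nothing is assumed about the form of the metric within a block, the number of separation equations, or the dependence of the integrals on the momenta.

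Near a generic point, every such Hamiltonian comes from a block St\"ackel matrix, with finitely many commuting quadratic Hamiltonians in each block. A separation into $\nu$ blocks therefore forces at least $\nu$ independent quadratic integrals in involution. This extends to blocks the necessity part of St\"ackel's theorem.

We deduce a criterion of Levi-Civita type, give partially separable metrics which are not of Painlev\'e form, and prove that the Calogero model never separates into more than three orthogonal blocks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: partially separable natural systems}

\subsection{Background}
The classical theory of separation of variables rests on a theorem of St\"ackel \cite{St93}, which has two parts. The first constructs separable Hamiltonians from a matrix whose $i$-th row depends on the $i$-th coordinate alone. The second says that, in orthogonal coordinates, there are no others. The second part makes the theory effective. It shows that separation forces quadratic integrals, and so reduces the search for separating coordinates to a linear problem for Killing tensors. The work of Levi-Civita \cite{LC}, Eisenhart, Kalnins, Miller and Benenti develops this point of view; see \cite{Ben}.

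In \emph{partial} separation the coordinates are divided into blocks $q^1,\dots,q^\nu$, and one looks for a complete integral of the Hamilton--Jacobi (HJ) equation of the form
\begin{equation}\label{W}
W=\sum_{a=1}^{\nu}W_a(q^a;h_1,\dots,h_n),\qquad \det\Big[\frac{\partial^2W}{\partial q\,\partial h}\Big]\neq0 .
\end{equation}
As usual in this subject, the blocks are taken to be mutually orthogonal:
\begin{equation}\label{H}
H=\frac12\sum_{a=1}^{\nu}g_a(q)(p_a,p_a)+V(q).
\end{equation}
The quadratic forms $g_a$ and the potential $V$ may depend on all the coordinates.

The first part of St\"ackel's theorem was extended to blocks in 1896--97 by Di Pirro \cite{DP}, St\"ackel \cite{St97} and Painlev\'e \cite{Pa}, and later by Havas \cite{Ha}. In the St\"ackel--Painlev\'e construction each block carries one equation,
\begin{equation}\label{P}
f_a(q^a,p_a)=\sum_{b=1}^\nu S_{ab}(q^a)\,h_b ,
\end{equation}
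with $f_a$ quadratic in the momenta.

To our knowledge, the second part has been available only under additional hypotheses. Woodhouse \cite{Wo} and Kalnins and Miller \cite{KM} treated the splitting off of a single coordinate. Chanu and Rastelli \cite{CR} and Daud\'e, Kamran and Nicoleau \cite{DKN} characterized the systems \eqref{P} among \emph{twisted products}, in which each $g_a$ is assumed to be a function times a form depending on $q^a$ alone. The recent classifications \cite{AM,BKM} go in another direction, since they start from quadratic integrals which are given in advance.

Reyes, Tempesta and Tondo \cite{RTT} proposed a general notion of partial separability, with several equations per block and arbitrary smooth integrals. They showed that non-semisimple symplectic-Haantjes manifolds produce separations of this kind. They studied the largest and the smallest number of equations per block, left the other cases open, and raised the problem of attaching a generalized St\"ackel matrix to separations with several equations per block.

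\subsection{Main results}
We prove the second part of St\"ackel's theorem for blocks (Theorem \ref{main}). If an analytic Hamiltonian \eqref{H} with positive definite $g_a$ is partially separable, then near a generic point it is determined by equations
\[
f_{aj}(q^a,p_a)=\sum_i S_{aj,i}(q^a)\,h_i,\qquad j=1,\dots,r_a .
\]
These are quadratic in the momenta, linear in the constants, and in involution for every $h$. This settles both questions from \cite{RTT} for such Hamiltonians and their coordinate blocks.

The hypothesis needed is weak: it suffices that an open part of the phase space be filled by invariant products of submanifolds lying in energy levels. The conclusion cannot be improved to \eqref{P}, even by subdividing the blocks (Section \ref{ex}).

The classical proof does not extend. In a block of dimension one, differentiating the HJ equation determines $W_a''$, and one obtains a closed system whose integrability conditions are those of Levi-Civita. In a larger block, the Hessian of $W_a$ is determined only along the velocity. The remaining entries could depend on the momenta in a non-polynomial way, and it is not clear that any quadratic integral exists.

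We study instead the force which one block exerts on another that is almost at rest. This gives an algebraic identity for each of the two blocks. The key step (Proposition \ref{comm}) combines the two identities, using positivity, to show that the derivatives of the metric of a block commute on the span of these forces. The St\"ackel matrix is then the fundamental solution of a flat linear connection.

Section \ref{s2} contains the statement and the easy implications. Sections \ref{s3} and \ref{s4} analyse two blocks, and Section \ref{s5} completes the proof and derives some consequences. Examples are given in Section \ref{ex} and open problems in Section \ref{open}.

\section{Preliminaries on block St\"ackel systems}\label{s2}

\subsection{Main definition and statement}
Throughout, $Q=Q_1\times\dots\times Q_\nu$ is a product of $\nu\ge2$ open balls of total dimension $n$. The Hamiltonian \eqref{H} is real-analytic on $T^*Q$, and every $g_a$ is positive definite. We write $\{f,g\}=f_p\cdot g_q-f_q\cdot g_p=X_f(g)$.

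\begin{definition}
Let $r_1,\dots,r_\nu\geq1$ and $r=\sum r_a$. A block St\"ackel system consists of functions
\[
f_{aj}=k_{aj}(q^a,p_a)+U_{aj}(q^a),\qquad j=1,\dots,r_a,
\]
with $k_{aj}$ a quadratic form in $p_a$, and of an invertible $r\times r$ matrix $S$ whose row $S_{aj}$ depends only on $q^a$. For every $h\in\R^r$ and every $a$, the functions
\[
\phi_{aj}=f_{aj}-S_{aj}h,\qquad j=1,\dots,r_a,
\]
are required to Poisson commute. The Hamiltonians of the system are $(H_1,\dots,H_r)^T=S^{-1}f$.
\end{definition}

If all $r_a=1$, the commutation condition is empty and we recover \eqref{P}. In general $r_a$ may exceed $\dim Q_a$, so the $H_i$ need not be functionally independent.

Let $\cK_a(q^a)$ be the linear span of the forms $g_a(q)$, as the coordinates of the other blocks vary.

\begin{theorem}\label{main}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] On some open set, the HJ equation of $H$ has a smooth complete integral \eqref{W}.
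\item[(b)] On some open subset of $T^*Q$, $H$ is partially separable in the sense of \cite{RTT}. That is, $H$ is a function of independent smooth functions $E_1,\dots,E_m$ in involution, which satisfy $m$ equations $\chi_{aj}(q^a,p_a;E_1,\dots,E_m)=0$ with $\det[\partial\chi/\partial E]\ne0$.
\item[(c)] Through every point of some open subset of $T^*Q$ there passes a product $\cO_1\times\dots\times\cO_\nu$ of submanifolds $\cO_a\subset T^*Q_a$, on which $H$ is constant and to which $X_H$ is tangent.
\item[(d)] Near every point of an open dense subset of $Q$, $H$ is a linear combination, with constant coefficients, of the Hamiltonians of an analytic block St\"ackel system with $r_a=\dim\cK_a$.
\end{itemize}
In (d), the $H_i$ are in involution. Wherever all $p_a\neq0$, at least $\nu$ of the gradients $\partial H_i/\partial p$ are linearly independent.
\end{theorem}

\subsection{The easy implications}
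For (a)$\Rightarrow$(b), solve the equations $p_a=\partial W_a/\partial q^a$ for $h$. For (b)$\Rightarrow$(c), the level set $E=h$ is locally defined by the independent equations $\chi_{aj}(q^a,p_a;h)=0$, so it is a product with the required properties.

Assume (d). The argument is the usual one for St\"ackel systems and St\"ackel transforms; compare \cite{SB}. Differentiating $f=S\,(H_1,\dots,H_r)^T$ gives
\begin{equation}\label{dphi}
\rd\phi_{aj}\big|_{h=(H_i)}=\sum_iS_{aj,i}\,\rd H_i .
\end{equation}
Hence the $H_i$ commute. The span of their gradients in $p$ contains each of the $\nu$ vectors $g_ap_a$. This proves the last assertion of the theorem.

Restrict to an open set where the families $(\rd H_i)$ and $(\partial H_i/\partial p)$ have constant rank, and let $m$ be the first rank. The fields $X_{H_i}$ span an integrable isotropic distribution containing $X_H$. A vertical field $w$ in it satisfies $0=\omega(w,[X_H,w])=\pm\sum_a g_a(w_a,w_a)$, so $w=0$. Thus the two ranks agree.

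By \eqref{dphi}, the level sets of $(H_i)$ form an $m$-parameter family of products of coisotropic submanifolds $\{\phi_a=0\}\subset T^*Q_a$. Let $m_a$ be their codimensions. Since the ranks agree, the equations of the $a$-th factor can be solved for $m_a$ of the momenta. This is an involutive system of first-order equations for $W_a$. By Jacobi's theorem, its Cauchy problem with data linear in the other $\dim Q_a-m_a$ coordinates has a unique local solution. The sum of these solutions depends on $m+\sum(\dim Q_a-m_a)=n$ constants and is a complete integral. This proves (a).

It remains to prove (c)$\Rightarrow$(d).

\subsection{Two algebraic lemmas}

\begin{lemma}\label{L1}
Let $\cK$ be a space of symmetric bilinear forms on a real vector space, containing a positive definite form. Let $\varrho(p)=\sum_jk_j(p,p)e_j$, with $k_j\in\cK$ and fixed vectors $e_j$. If $k(p,\varrho(p))=0$ for all $p$ and all $k\in\cK$, then $\varrho=0$.
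\end{lemma}
\begin{proof}
Put $w=\varrho(p)$. The derivative of $\varrho$ at $p$ in the direction $w$ is $2\sum k_j(p,w)e_j=0$. Differentiating $k(p,\varrho(p))=0$ in this direction therefore gives $k(w,w)=0$.
\end{proof}

\begin{lemma}\label{L2}
Let $(e_i)$ be an orthonormal basis of a Euclidean space, and let $b_i$ be symmetric operators such that
\[
\sum_i\la e_i,u\ra\la b_iu,u\ra=0\ \text{ for all }u,\qquad \sum_{i,j}\la[b_i,b_j]e_i,e_j\ra=0 .
\]
Then all the $b_i$ vanish.
\end{lemma}
\begin{proof}
Put $t_{ijk}=\la b_ie_j,e_k\ra$. The first condition reads $t_{ijk}+t_{jki}+t_{kij}=0$. Multiplying by $t_{ijk}$ and summing gives $\sum t_{ijk}t_{jik}=-\frac12\sum t_{ijk}^2$. Hence
\[
\sum_{i,j}\la[b_i,b_j]e_i,e_j\ra=\sum t_{ijk}t_{jik}-\Big|\sum_ib_ie_i\Big|^2=-\frac12\sum t_{ijk}^2-\Big|\sum_ib_ie_i\Big|^2 .\qedhere
\]
\end{proof}

\section{Partial separability and the forces between two blocks}\label{s3}

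\subsection{Notation}
In this section and the next we assume that (c) holds, that $V=0$, and that there are two blocks $X$ and $Y$, each a ball or a product of balls. We write
\[
H=T+G,\qquad T=\tfrac12K(x,y)(p,p),\qquad G=\tfrac12L(x,y)(\pi,\pi),
\]
and also regard $K$ and $L$ as maps from covectors to vectors. We call
\[
F=\rd_xG\in T^*X,\qquad F'=\rd_yT\in T^*Y
\]
the \emph{forces}. Let $\cF(x,y)$ and $\cF'(x,y)$ be their linear spans as the momenta vary. For $\xi\in TX$ and $\eta\in TY$, put
\[
A_\eta=K^{-1}\partial_\eta K,\qquad B_\xi=L^{-1}\partial_\xi L .
\]
When a point $(x,y)$ is fixed, we identify vectors with covectors by means of $K$ and $L$, and write $\la\,,\ra$ for both scalar products. Then $A_\eta$ and $B_\xi$ are symmetric, and with $v=L\pi$,
\[
\la F,\xi\ra=\tfrac12\la B_\xi v,v\ra,\qquad\la F',\eta\ra=\tfrac12\la A_\eta p,p\ra .
\]
In particular, $B_\xi=0$ if and only if $\xi\perp\cF$, and $A_\eta=0$ if and only if $\eta\perp\cF'$. Each statement below has a \emph{mirror} statement, obtained by interchanging $X$ and $Y$.

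\subsection{Bracket identities}
For $z_1=(x,p)\in T^*X$ and $w=(y',\pi')\in T^*Y$, define a function of $z=(y,\pi)\in T^*Y$ by
\begin{equation}\label{J}
\begin{split}
J^{z_1,w}(z)&=\{H(\cdot,w),H(\cdot,z)\}(z_1)\\
&=K(x,y')\big(p,\partial_xH(z_1,z)\big)-K(x,y)\big(p,\partial_xH(z_1,w)\big).
\end{split}
\end{equation}

\begin{lemma}\label{L3}
Let $(z_1,z_0)$ be any point of $T^*X\times T^*Y$. Let $\gamma(t)$ and $\delta(s)$ be the trajectories of $H(z_1,\cdot)$ and $J^{z_1,z_0}$ starting at $z_0$. Let $z_1(s,\tau)$ be the trajectory of $H(\cdot,\delta(s))$ starting at $z_1$. As long as these are defined:
\begin{itemize}
\item[(i)] the functions $H(z_1,\cdot)-H(z_1,z_0)$ and $J^{z_1,\gamma(t)}$, for all $t$, vanish on $\gamma$, and so do all their iterated brackets;
\item[(ii)] $\{J^{z_1,z_0},J^{z_1(s,\tau),z_0}\}(z_0)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose first that $(z_1,z_0)$ lies on a product $\cO_1\times\cO_2$ as in (c). Let $\mathfrak N$ be the space of functions which vanish on $\cO_2$ and whose Hamiltonian fields are tangent to $\cO_2$. It is closed under the Poisson bracket, and it contains $H(z_1',\cdot)-H(z_1,z_0)$ for every $z_1'\in\cO_1$.

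For $w\in\cO_2$, the field of $H(\cdot,w)$ is tangent to $\cO_1$. Differentiating along it shows that $J^{z_1',w}\in\mathfrak N$. For small times, $\gamma$ and $\delta$ stay in $\cO_2$ and $z_1(s,\tau)$ stays in $\cO_1$. This gives (i) and (ii) for small times.

Each identity asserts the vanishing of an analytic function of $(z_1,z_0)$ and of finitely many times. Its domain is connected, because the times can be shrunk to zero one after another. Its Taylor coefficients in the times vanish for $(z_1,z_0)$ in an open set. Hence it vanishes identically.
\end{proof}

We now let the block $X$ come to rest. Fix $x$ and omit it from the notation. For $p\in T_x^*X$ and $w=(y',\pi')$, put
\[
I^w_p(z)=K(y')\big(p,F(z)\big)-K(y)\big(p,F(w)\big).
\]

\begin{lemma}\label{L4}
Let $\gamma$ and $\delta$ be the trajectories of $G$ and $I_p^{z_0}$ starting at $z_0$. For small times:
\begin{itemize}
\item[(i)] $G-G(z_0)$, the functions $I_p^{\gamma(t)}$, and all their iterated brackets vanish on $\gamma$;
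\item[(ii)] $\{I_p^{z_0},I^{z_0}_{F(\delta(s))}\}(z_0)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma \ref{L3} with $z_1=(x,\varepsilon p)$. As $\varepsilon\to0$ we have $H(z_1,\cdot)\to G$ and $\varepsilon^{-1}J^{z_1,w}\to I_p^w$, locally uniformly with all derivatives. This gives (i).

For (ii), use the times $s/\varepsilon$ and $\varepsilon$. The trajectory of $J^{z_1,z_0}$ at time $s/\varepsilon$ tends to $\delta(s)$, and
\[
z_1(s/\varepsilon,\varepsilon)=\big(x+O(\varepsilon^2),\ \varepsilon(p-F(\delta(s)))+o(\varepsilon)\big).
\]
Dividing Lemma \ref{L3}(ii) by $\varepsilon^2$ gives $\{I_p^{z_0},I^{z_0}_{p-F(\delta(s))}\}(z_0)=0$ in the limit. Since $I_p^{z_0}$ is linear in $p$, this is (ii).
\end{proof}

\begin{proposition}\label{geo}
Let $K_t$ and $F_t$ be the values of $K$ and $F$ along a short trajectory $\gamma$ of $G$. Let $\kappa=\partial_\eta K$, evaluated at any point of $\gamma$ and in any direction $\eta$. Then
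\begin{equation}\label{E}
K_t^{-1}\kappa F_t\ \text{ is independent of }t .
\end{equation}
Moreover, at every point of $T^*Y$ and for every $\eta$,
\begin{equation}\label{Kil}
\{G,F\}=A_vF,\qquad [A_\eta,A_v]F=0 .
\end{equation}
\end{proposition}
\begin{proof}
The identity $I_p^{\gamma(t)}(\gamma(t'))=0$ says that $K_tF_{t'}=K_{t'}F_t$. Differentiating it in $t'$ at $t'=t$ gives the first formula in \eqref{Kil}.

Let $p$ satisfy $K_tp=\lambda K_{t'}p$. Then
\[
e:=\lambda I_p^{\gamma(t')}-I_p^{\gamma(t)}=K(y)(p,F_t-\lambda F_{t'})
\]
is a function of $y$ alone. By Lemma \ref{L4}(i), $\{e,\{e,G\}\}=L(\rd e,\rd e)$ vanishes on $\gamma$. Hence $\rd e=0$ there, that is,
\[
p\cdot\kappa F_t=\lambda\,p\cdot\kappa F_{t'}=p\cdot K_tK_{t'}^{-1}\kappa F_{t'} .
\]
Such covectors $p$ span $T_x^*X$, so \eqref{E} holds. Differentiating \eqref{E} at the point where $\kappa$ is evaluated gives the second formula in \eqref{Kil}.
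\end{proof}

\subsection{Commutativity on the forces}
In \eqref{Kil}, the force $F$ belongs to the same velocity $v$ which appears in the commutator. The mirror identity allows us to remove this restriction.

\begin{proposition}\label{comm}
At every point, $[A_\eta,A_{\eta'}]\cF=0$ and $[B_\xi,B_{\xi'}]\cF'=0$.
\end{proposition}
\begin{proof}
Let $(e_\beta)$ be an orthonormal basis of $T_yY$ and $A_\beta=A_{e_\beta}$. The mirror of \eqref{Kil} gives
\[
\sum_\beta\la A_\beta p,p\ra\,[B_p,B_\xi]e_\beta=0\qquad\text{for all }p,\xi .
\]
Polarize this cubic identity in $p$. Contract two of the three arguments with a symmetric operator $M$, and call the third $\zeta$. With $\mu=\sum_\beta\tr(A_\beta M)e_\beta$, we obtain
\begin{equation}\label{pol}
\sum_\beta[B_{MA_\beta\zeta},B_\xi]e_\beta=-\tfrac12[B_\zeta,B_\xi]\mu .
\end{equation}
Fix $\eta$, let $A_\eta\zeta=\lambda\zeta$, and take $M=A_\eta-\lambda$. Put
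\[
b_\beta=B_{MA_\beta\zeta}=B_{[A_\eta,A_\beta]\zeta}.
\]
By \eqref{Kil}, $\sum_\beta\la e_\beta,v\ra\la b_\beta v,v\ra=2\la[A_\eta,A_v]\zeta,F\ra=0$ for all $v$. Now use \eqref{pol} twice, first with $\xi=MA_\alpha\zeta$ and then with $\xi=\zeta$:
\[
\sum_{\alpha,\beta}\la[b_\beta,b_\alpha]e_\beta,e_\alpha\ra
=-\frac12\sum_\alpha\la[B_\zeta,b_\alpha]\mu,e_\alpha\ra
=-\frac12\Big\la\mu,\sum_\alpha[b_\alpha,B_\zeta]e_\alpha\Big\ra=0 .
\]
By Lemma \ref{L2}, all $b_\beta$ vanish, so $[A_\eta,A_\beta]\zeta\perp\cF$. The eigenvectors $\zeta$ span the space and the commutator is skew. This proves the first assertion, and the second is its mirror.
\end{proof}

\begin{proposition}\label{inv}
$\{I^{z_0}_p,I^{z_0}_{\tilde p}\}(z_0)=0$ for all $z_0,p,\tilde p$.
\end{proposition}
\begin{proof}
Write the bracket as $\la Cp,\tilde p\ra$, with $C$ skew, and let $F_0=F(z_0)$. The curve $\delta$ of Lemma \ref{L4} has initial velocity $\dot y=B_pv$. The definition of $I_{\tilde p}^{z_0}$ therefore gives
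\[
\frac{\rd}{\rd s}F(\delta(s))\Big|_{s=0}=Cp+A_{B_pv}F_0 .
\]
By Lemma \ref{L4}(ii), $\la Cp,F(\delta(s))\ra=0$. Hence
\begin{equation}\label{sph}
\la Cp,F_0\ra=0,\qquad |Cp|^2=-\la Cp,A_{B_pv}F_0\ra .
\end{equation}
If $p\perp\cF$, then $B_p=0$ and so $Cp=0$. Since $C$ is skew, $\operatorname{im}C\subset\cF$.

By \eqref{E}, the functions $I_p^{\gamma(t)}$ and $I^{z_0}_{K_0^{-1}K_tp}$ have the same differential at $z_0$. Lemma \ref{L4}(i) then gives $\la Cp,K_0^{-1}K_tp\ra=0$, whence $\la Cp,A_vp\ra=0$ for all $p$. This means that $C$ commutes with $A_v$. Thus $\operatorname{im}C$ is spanned by eigenvectors of $A_v$ lying in $\cF$.

By continuity we may assume that the number of distinct eigenvalues of $A_v$ is maximal. The eigenvalues $\lambda$ and the spectral projections $\Pi$ are then smooth in $v$, and differentiating $A_v\Pi=\lambda\Pi$ shows that $\Pi A_\eta\Pi=(\partial_\eta\lambda)\Pi$.

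Let $\zeta\in\cF$ satisfy $A_v\zeta=\lambda\zeta$. By Proposition \ref{comm}, $A_\eta\zeta$ lies in the same eigenspace, so $A_\eta\zeta=(\partial_\eta\lambda)\zeta$. Therefore every $A_\eta$ preserves $\operatorname{im}C$. Since $F_0\perp\operatorname{im}C$, the second formula in \eqref{sph} gives $|Cp|^2=-\la A_{B_pv}Cp,F_0\ra=0$.
\end{proof}

\section{A flat connection on the forces}\label{s4}

Let $\cK(x)$ be the span of the forms $K(x,y)$, $y\in Y$. By analyticity, it is already spanned by the values on any open set of $y$, and it contains all $y$-derivatives of $K$. Call a point \emph{regular} if the dimensions of $\cF$, $\cF'$ and $\cK$ are constant near it. Regular points form an open dense set.

We fix a regular point $(x,y_0)$ and let $y$ vary in a small geodesically convex ball around $y_0$. For a function $\Phi(y)$ with values in $T_x^*X$, put
\[
D_\eta\Phi=\partial_\eta\Phi-A_\eta\Phi .
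\]
By \eqref{Kil}, the force is $D$-parallel along the trajectories of $G$.

\subsection{The homogeneous equation}

\begin{lemma}\label{L5}
The connection $D$ preserves $\cF$ and is flat on it.
\end{lemma}
\begin{proof}
Let $\xi(y)\in T_xX$ be a section of the annihilator of $\cF$. At a point $z_0=(y,\pi)$ put $p=K^{-1}\xi$ and $\xi_\beta=\partial_\beta\xi+(\partial_\beta K)p$. Since $\xi\cdot F\equiv0$, the differential of $I_p^{z_0}$ at $z_0$ is $-\varrho(\pi)$, where
\[
\varrho(\pi)=\tfrac12\sum_\beta(\partial_{\xi_\beta}L)(\pi,\pi)\,\rd y^\beta .
\]
At $z_0$ this function commutes with $G$, by Lemma \ref{L4}, and with all $I_{\tilde p}^{z_0}$, by Proposition \ref{inv}. Thus $k(\pi,\varrho(\pi))=0$ for $k=L$ and for every $k=\partial_{\tilde\xi}L$.

Lemma \ref{L1} gives $\varrho=0$, so $\xi_\beta$ annihilates $\cF$. For a section $\Phi$ of $\cF$ we then have $\xi\cdot D_\beta\Phi=-\xi_\beta\cdot\Phi=0$. Hence $D$ preserves $\cF$. Its curvature is $2[A_\eta,A_{\eta'}]$, which vanishes on $\cF$ by Proposition \ref{comm}.
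\end{proof}

\begin{lemma}\label{L6}
Every parallel section $\Phi$ of $\cF$ satisfies
\begin{equation}\label{two}
K(y)\Phi(y')=K(y')\Phi(y).
\end{equation}
Consequently the elements of $\cK(x)$, viewed as symmetric operators by means of $K(y)$, commute on $\cF(y)$.
\end{lemma}
\begin{proof}
All points of the ball are regular, so we may take $y'=y_0$. Define a linear map $\Delta(y):\cF(y_0)\to T_xX$ by
\[
\Delta(y)\Phi(y_0)=K(y_0)\Phi(y)-K(y)\Phi(y_0).
\]
Suppose that $\Delta\not\equiv0$. Let $N=\cF'(y_0)^\perp=\ker\rd_yK$. Choose coordinates centred at $y_0$ in which the level sets of $K$ are parallel to $N$. Parallel sections, and hence $\Delta$, are constant along these level sets. Let $\Theta$ be the lowest nonzero homogeneous term in the Taylor series of $\Delta$. It has positive degree, and $\Theta(v+v')=\Theta(v)$ for $v'\in N$.

Let $F(v)$ be the force at $y_0$ with velocity $v$. The force is parallel along the geodesic with this initial velocity, so \eqref{E} says that $(\partial_\eta\Delta)F(v)=0$ on that geodesic. At lowest order, $(\partial_\eta\Theta)(v)F(v)=0$. Euler's identity gives $\Theta(v)F(v)=0$, and differentiating this in $v$ gives $\Theta(v)\,\partial_\eta F(v)=0$.

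Fix a covector $p$. Choose $\xi$ such that $\xi\cdot\Psi=p\cdot\Theta(v)\Psi$ for $\Psi\in\cF(y_0)$, and put $b_v=B_\xi$. This operator does not depend on the choice of $\xi$. We have shown that $b_vv=0$. Since $b_{v+v'}=b_v$ for $v'\in N$, it follows that $b_vN=0$.

By Proposition \ref{comm}, the operators $B_\xi$ which vanish on $N$ commute with each other, because $N^\perp=\cF'$. They are therefore simultaneously diagonalizable. If $v$ has a nonzero component in each joint eigenspace, then $b_vv=0$ forces $b_v=0$. Such $v$ are dense, so $\Theta=0$, a contradiction.

For the last assertion, substitute $\Phi(y_i)=K(y)^{-1}K(y_i)\Phi(y)$, $i=1,2$, into $K(y_1)\Phi(y_2)=K(y_2)\Phi(y_1)$.
\end{proof}

\subsection{The inhomogeneous equation}
For $p\in T_x^*X$, define a $T_x^*X$-valued one-form $\sigma$ on $Y$ by
\[
\sigma(\xi,\eta)=\eta\cdot B_\xi F'(x,y,p)=(\partial_\xi L)(L^{-1}\eta,F').
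\]
It takes values in $\cF$, because $B_\xi=0$ when $\xi$ annihilates $\cF$. As functions of $p$, its components are quadratic forms belonging to $\cK(x)$.

\begin{proposition}\label{key}
For every $p$ and every initial value in $\cF(y_0)$, the system
\begin{equation}\label{inh}
D_\eta\Phi=-\sigma(\cdot,\eta)
\end{equation}
has a unique solution, with values in $\cF$. The function $\psi(y)=\Phi(y)+\partial_xT(x,y,p)$ satisfies
\begin{equation}\label{TP}
K(y')\big(p,\psi(y)\big)=K(y)\big(p,\psi(y')\big).
\end{equation}
Moreover, if $\sum c_iK(y_i)=0$ for some constants $c_i$, then $\sum c_i\psi(y_i)=0$.
\end{proposition}
\begin{proof}
By Lemma \ref{L5}, solvability amounts to $\rd^D\sigma=0$. Fix $y,\eta,\eta'$, and an orthonormal basis $(e_i)$ of $T_x^*X$ adapted to $\cF(y)$. Then
\[
\rd^D\sigma(\eta',\eta)=\sum_i\la b_ip,p\ra e_i,
\]
where $b_i\in\cK(x)$, and $b_i=0$ unless $e_i\in\cF$. The computation in Appendix \ref{app} shows that this covector is orthogonal to $p$. By Lemma \ref{L6}, $[b_i,b_j]e_i=0$ for all $i,j$. Lemma \ref{L2} gives $b_i=0$, as required.

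Let $z_1=(x,p)$. Along a trajectory of $H(z_1,\cdot)=G+T$, formula \eqref{Kil} gives $\dot F=A_vF-\sigma(\cdot,v)$. So $F$ agrees along the trajectory with a solution of \eqref{inh}. For that solution and two points of the trajectory, \eqref{TP} is the vanishing of \eqref{J}, proved in Lemma \ref{L3}(i). Two solutions differ by a parallel section, so by \eqref{two} the identity holds at these two points for every solution.

Given $y$ and $y'$, the implicit function theorem provides a trajectory joining them whenever $p$ is small, close to the geodesic which joins them. Since \eqref{TP} is polynomial in $p$, it holds in general.

Finally, let $\sum c_iK(y_i)=0$. By \eqref{two}, parallel sections contribute nothing to $\varrho(p)=\sum c_i\psi(y_i)$, so we may assume $\Phi(y_0)=0$. The components of $\Phi(y_i)$ are then quadratic forms in $p$ belonging to $\cK(x)$. The same is true of $\sum c_i\partial_xT(x,y_i,p)$, because the $x$-derivative of a section of the bundle $\cK$ lies in $\cK(x)$ at a zero of the section. By \eqref{TP}, $K(y')(p,\varrho(p))=0$ for all $y'$. Lemma \ref{L1} gives $\varrho=0$.
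\end{proof}

\section{Partial separability and the St\"ackel matrix}\label{s5}

\subsection{Proof of (c)$\Rightarrow$(d) for geodesic Hamiltonians}
Let $V=0$. For each $a$, the previous two sections apply with $X=Q_a$ and with $Y$ the product of the other blocks. We work near a point $q_0$ which is regular for all these splittings.

Choose an analytic frame $k_{a1},\dots,k_{ar_a}$ of $\cK_a$, regarded as quadratic functions on $T^*Q_a$. Then
\[
\tfrac12g_a(p_a,p_a)=\sum_j\lambda_{aj}(q)\,k_{aj}(q^a,p_a).
\]
For fixed $q^a$, the $\lambda_{aj}$ are linearly independent functions of the other variables $y$, on every open set. Introduce variables $u=(u_{aj})\in\R^r$, and put
\[
e_a=\sum_j\lambda_{aj}u_{aj},\qquad \mathcal E=\sum_ae_a,\qquad\Psi_a=\sum_{b\ne a}\rd_ae_b,\qquad A^a_\eta=g_a^{-1}\partial_\eta g_a .
\]
Here $\rd_a$ is the differential in $q^a$, with $u$ fixed. The values of $(k_{bj})_j$ span $\R^{r_b}$. Hence $\Psi_a$ lies in the space $\cF$ of the $a$-th splitting, and identities linear in the $k_{bj}$ remain true when these are replaced by $u_{bj}$.

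Below, $\xi$ and $\eta$ denote coordinate vector fields of two different blocks $Q_a$ and $Q_b$. Equation \eqref{inh} becomes
\begin{equation}\label{inh2}
\xi\cdot\partial_\eta\Phi_a=\xi\cdot A^a_\eta\Phi_a-\eta\cdot A^b_\xi\,\rd_be_a .
\end{equation}
For a third block $c$, the terms of degree one in $p_b$ and two in $p_c$ in the identity $\{G,F\}=A_vF$ give
\begin{equation}\label{third}
\partial_\xi\partial_\eta e_c=\xi\cdot A^a_\eta\,\rd_ae_c+\eta\cdot A^b_\xi\,\rd_be_c .
\end{equation}

\emph{The connection.} Given $(q,u)$, let $\Phi_a(y)$ be the solution of \eqref{inh2} whose value at $q$ is $\Psi_a(q,u)$. By the last part of Proposition \ref{key}, the function $\Phi_a+\rd_ae_a$ of $y$ satisfies every linear relation between values which the $\lambda_{aj}$ satisfy. So there are unique covectors $\theta_{aj}(q,u)\in T^*Q_a$ such that
\begin{equation}\label{theta}
\sum_j\lambda_{aj}(q^a,y)\,\theta_{aj}=-\Phi_a(y)-\rd_ae_a(q^a,y)\qquad\text{for all nearby }y .
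\end{equation}
They are analytic in $q$ and linear in $u$. Define vector fields on $Q\times\R^r$ by
\[
\nabla_\xi=\partial_\xi+\sum_j\theta_{aj}(\xi)\frac{\partial}{\partial u_{aj}} .
\]
Evaluating \eqref{theta} at $q$ shows that $\nabla_\xi\mathcal E=0$.

\emph{Flatness.} Write \eqref{theta} for the block $b$, evaluate it on $\eta$, and differentiate in the direction $\xi$. By \eqref{inh2} with the two blocks interchanged,
\[
\sum_j\partial_\xi\lambda_{bj}\,\theta_{bj}(\eta)+\partial_\xi\partial_\eta e_b=-\eta\cdot A^b_\xi\Psi_b+\xi\cdot A^a_\eta\,\rd_ae_b .
\]
Adding \eqref{third} for all $c\ne a,b$, we obtain
\[
\xi\cdot\nabla_\eta\Psi_a=\xi\cdot A^a_\eta\Psi_a-\eta\cdot A^b_\xi\,\rd_be_a .
\]
Thus, along an integral curve of $\nabla_\eta$, the variables $q^a$ and $u_a$ are constant and $\Psi_a$ solves \eqref{inh2}. All points of the curve therefore define the same $\Phi_a$, and so $\nabla_\eta\theta_{aj}=0$. By symmetry, $[\nabla_\xi,\nabla_\eta]=0$.

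For $\xi,\xi'$ in the same block, write $[\nabla_\xi,\nabla_{\xi'}]=\sum_j\rho_j\,\partial/\partial u_{aj}$. This field annihilates $\mathcal E$, so $\sum_j\lambda_{aj}\rho_j=0$. It commutes with the fields $\nabla_\eta$ of the other blocks, so $\nabla_\eta\rho_j=0$. Following their flows, we can reach every nearby $y$ without changing $q^a$ or $\rho$. The independence of the $\lambda_{aj}$ now gives $\rho=0$.

Hence the linear system $\rd u_{aj}=\theta_{aj}$ is completely integrable. Let $u=S(q)h$ be its general solution, with $S(q_0)$ the identity. The rows $S_{aj}$ depend only on $q^a$. Since $\mathcal E$ is constant on solutions, $\mathcal E(q,Sh)=\ell(h)$ for a fixed linear form $\ell$. Therefore
\[
H=\mathcal E(q,k)=\ell(S^{-1}k).
\]

\emph{Involution.} Fix $h$ and a point of $T^*Q_a$ at which all $\phi_{aj}=k_{aj}-S_{aj}h$ vanish. By \eqref{theta}, the differential of $\sum_j\lambda_{aj}(\cdot,y)\phi_{aj}$ at this point is $\psi(y)\cdot\rd q^a+K(y)p_a\cdot\rd p_a$. So \eqref{TP} says that $\{\phi_{aj},\phi_{aj'}\}=0$ there.

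Multiply $k_a$ and the rows $S_a$ by the inverse of the $a$-th diagonal block of $S$. This preserves $S^{-1}k$ and the property just proved, and turns that diagonal block into the identity. The brackets $\{\phi_{aj},\phi_{aj'}\}$ are now independent of the constants $h_{a1},\dots,h_{ar_a}$. These constants can be chosen so that all $\phi_{aj}$ vanish at any given point. Hence the brackets vanish identically, and (d) holds.

\subsection{Proof in the presence of a potential}
We use Eisenhart's lift \cite{Ei}. Exhausting $Q$ by smaller products of balls and adding a constant to $V$, we may assume $V>0$. Add a one-dimensional block $q^0$ and put
\[
\tilde H=\frac12\sum_ag_a(p_a,p_a)+Vp_0^2 .
\]
Let $c\,\cO_a$ denote $\cO_a$ with its momenta multiplied by $c>0$. The products $\{p_0=c\}\times c\,\cO_1\times\dots\times c\,\cO_\nu$ show that $\tilde H$ satisfies (c). So the construction above applies, with $k_0=p_0^2$.

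Nothing depends on $q^0$, so $\theta_0=0$ and the row of $S$ belonging to this block is $(1,0,\dots,0)$. Put $p_0=h_0=1$ and $U_{aj}=-S_{aj,0}$, and delete this row and the corresponding column. The result is a block St\"ackel system, and $H$ is a linear combination of its Hamiltonians plus a constant. The constant is absorbed by replacing $f$ with $f+Sh$ for a suitable $h$. This completes the proof of Theorem \ref{main}.\qed

\subsection{Some consequences}
Levi-Civita's equations can be written in terms of the components $X_a$ of $X_H$ along the factors $T^*Q_a$; see \cite{Ma} and the references there. They say that the $a$-th component of $[X_a,X_b]$ annihilates $H$. For blocks we obtain the following criterion.

\begin{corollary}
Let $\mathfrak L$ be the smallest Lie algebra of vector fields which contains $X_H$ and is closed under taking components along the factors $T^*Q_a$. Conditions (a)--(d) hold if and only if $Z(H)=0$ for all $Z\in\mathfrak L$.
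\end{corollary}
\begin{proof}
Under (c), the fields of $\mathfrak L$ are tangent to the products. So $Z(H)$ vanishes on an open set, and hence everywhere. Conversely, restrict to an open set where $\mathfrak L$ has constant rank. The tangent spaces of its leaves split along the factors, so the leaves are locally products. They satisfy (c).
\end{proof}

\begin{corollary}
Suppose that $H$ generates a Haantjes chain of length $n$ on a symplectic-Haantjes manifold, semisimple or not. Suppose that the potentials of the chain have independent gradients in $p$, and that the blocks $(q^a,p_a)$ are Darboux--Haantjes coordinates. Then (d) holds.
\end{corollary}
\begin{proof}
By \cite[Sections 3.2 and 4]{RTT}, these hypotheses imply (a).
\end{proof}

Thus, for Hamiltonians \eqref{H}, a partial separation found by the Haantjes method can always be carried out with quadratic integrals, whatever the degree of the integrals in the chain.

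\begin{remark}
Twisted products are exactly the case where all $r_a=1$. Theorem \ref{main} then gives the form \eqref{P}, in agreement with \cite{CR,DKN}. For blocks of dimension one it reduces to St\"ackel's theorem.
\end{remark}

\section{Examples}\label{ex}

\subsection{A matrix metric which is not of Painlev\'e form}
Let $x,y,p,\pi$ be real symmetric $k\times k$ matrices, $k\ge2$, paired by the trace. Near $x=0$ and $y=\mathrm{Id}$, consider
\[
H=\frac{\tr(yp^2)+\tr(\pi^2)}{1+\tr(xy)} .
\]
It is obtained by solving the equations
\[
p^2=hx+c,\qquad\tr(\pi^2)=h-\tr(yc)
\]
for the number $h$ and the symmetric matrix $c$. For symmetric $\alpha$ and $\beta$,
\[
\{\tr\alpha(p^2-hx),\ \tr\beta(p^2-hx)\}=h\tr\big(\alpha(\beta p+p\beta)-\beta(\alpha p+p\alpha)\big)=0 .
\]
So this is a block St\"ackel system with $r_1=k(k+1)/2$ and $r_2=1$. The first block is integrated by $W_1=\frac{2}{3h}\tr(hx+c)^{3/2}$.

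The forms in $\cK_1$ correspond to the operators $p\mapsto yp+py$. They have no common proper invariant subspace, because the Jordan algebra of symmetric matrices is simple. Hence the first block cannot be divided into smaller orthogonal blocks. Since $r_1>1$, the metric is not of the form \eqref{P} for these blocks, nor for any refinement of them.

\subsection{The Calogero model}
Consider the potential $V=\sum_{i<j}(x_i-x_j)^{-2}$ on $\R^N$, $N\ge3$. It separates into three blocks: the centre of mass, the distance from the diagonal, and the angles. Its total separability was studied in \cite{WW}, and block separations for $N=4$ in \cite{CR}.

\begin{proposition}
In analytic block-orthogonal coordinates, the HJ equation of the Calogero model never separates into more than three blocks.
\end{proposition}
\begin{proof}
Let $\frac12K(p,p)+U$ be a local first integral. Then $K$ is a Killing tensor and $\rd(K\rd V)=0$. By \cite{MMS}, $K_x(v,v)=R(\hat x,v,\hat x,v)$ for an algebraic curvature tensor $R$ on $\R^{N+1}$, where $\hat x=(1,x)$.

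Let $\alpha=e_i-e_j$. The leading pole of $\rd(K\rd V)$ shows that $\alpha$ is an eigenvector of $K$ on the hyperplane $x_i=x_j$. Thus $R(\alpha,u,u,u')=0$ for all $u,u'\perp\alpha$ in $\R^{N+1}$. By the Bianchi identity, $R(\alpha,\cdot,\cdot,\cdot)$ vanishes on $\alpha^\perp$. So $R$ is invariant under the reflection in $\alpha$, and hence under the symmetric group.

Let $Z=\{\sum x_i=0\}$. As a representation of this group,
\[
\Lambda^2\R^{N+1}=\Lambda^2Z\oplus Z\oplus Z\oplus\R ,
\]
and $\Lambda^2Z$, $Z$, $\R$ are absolutely irreducible and pairwise inequivalent. By Schur's lemma, $R$, and so $K$, is invariant under $O(Z)$.

At a point off the diagonal, invariance under the stabilizer shows that $Kp$ lies in the span of the two normals to the $O(Z)$-orbit and the tangential component of $p$. So at most three such integrals have independent gradients in $p$. Theorem \ref{main} gives $\nu\le3$.
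\end{proof}

\section{Open problems and future perspectives}\label{open}

Theorem \ref{main} is local, and it uses analyticity, positivity and the orthogonality of the blocks. For non-orthogonal blocks one expects linear integrals to appear as well, as in Benenti's theory of total separation \cite{Ben}. Our proof does not cover that case.

Positivity enters in Lemmas \ref{L1} and \ref{L2} and throughout Section \ref{s3}. We do not know whether an indefinite metric can be partially separable without being a block St\"ackel system.

Finally, the theorem describes how the blocks are coupled, but it does not list the commuting families $f_{aj}-S_{aj}h$ inside one block. The matrix example shows that their quadratic parts need not commute as operators, so they go beyond the class determined in \cite{BKM}. It would be interesting to find which of them admit a non-semisimple symplectic-Haantjes structure.

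\appendix
\section{The computation in the proof of Proposition \ref{key}}\label{app}

Let $\eta,\eta'$ be coordinate fields on $Y$, and write $T_\eta=\partial_\eta T$ and $K_\eta=\partial_\eta K$. Brackets are taken on $T^*X$, with $y$ fixed. Put
\[
\Sigma=\sigma(K_{\eta'}p,\eta)-\sigma(K_\eta p,\eta').
\]
The mirror of the first formula in \eqref{Kil} is $\{T,T_\eta\}=\sigma(Kp,\eta)$. Differentiate it in the direction $\eta'$ and antisymmetrize:
\[
2\{T_{\eta'},T_\eta\}=(\partial_{\eta'}\sigma)(Kp,\eta)-(\partial_\eta\sigma)(Kp,\eta')+\Sigma .
\]
Since $Kp\cdot A_\eta\Psi=K_\eta p\cdot\Psi$ for every covector $\Psi$, it follows that
\[
Kp\cdot\rd^D\sigma(\eta',\eta)=(\partial_{\eta'}\sigma)(Kp,\eta)-(\partial_\eta\sigma)(Kp,\eta')-\Sigma=2\big(\{T_{\eta'},T_\eta\}-\Sigma\big).
\]
The mirrors of the functions $I_p^{z_0}$, based at $(x,p)$, have the form $T_\eta-U_\eta$, where $U_\eta$ is a function on $X$ with differential $\sigma(\cdot,\eta)$ at $x$. The mirror of Proposition \ref{inv} gives, at $(x,p)$,
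\[
0=\{T_{\eta'}-U_{\eta'},T_\eta-U_\eta\}=\{T_{\eta'},T_\eta\}-\Sigma .
\]
Hence $Kp\cdot\rd^D\sigma=0$.

\end{document}
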